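\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{url}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\cI{{\mathcal I}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\e{{\mathbf e}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}

\begin{document}

\title[Savings over the log-free Burgess bound]
{Savings over the log-free Burgess bound for character sums}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\chi$ be a nontrivial multiplicative character modulo a prime $q$. A series of logarithmic refinements of the Burgess bound for sums of length $N$ has recently reached the log-free form $O(N^{1-1/r}q^{(r+1)/4r^2})$. We go below this in two ways, both uniform in the position of the interval. First, for every integer $r\ge 2$ we show that
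$$
\sum_{M<n\le M+N}\chi(n)=O\left(rN^{1/r}q^{1/2-1/r+1/(4r-4)}\right).
$$
This saves a power of $q$ over both the Burgess and the P\'olya--Vinogradov bounds when $q^{7/12+\eps}\le N\le q^{3/4-\eps}$. Second, for every $r\ge 2$, we improve the log-free bound by a factor $(\eta\log q)^{1/2r}$ for all lengths $N=q^{\vartheta}$ outside a set of $\vartheta$ of measure at most $\eta$. This saving comes from treating all lengths together by means of Hardy's inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a prime and let $\chi$ be a nontrivial multiplicative character modulo $q$. We are interested in estimates for
\begin{equation}
\label{eq:sum}
\sum_{M<n\le M+N}\chi(n)
\end{equation}
which are uniform in $M$. P\'olya~\cite{Pol} and Vinogradov~\cite{Vin} showed that these sums are $O(q^{1/2}\log q)$. Building on ideas of Hildebrand~\cite{Hil} and of Garaev and Karatsuba~\cite{GaKa}, Kerr~\cite[Section~3]{Kerr} has obtained
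\begin{equation}
\label{eq:Kerr}
\sum_{M<n\le M+N}\chi(n)=O\left(q^{1/2}\right),\qquad N<q^{3/4-\eps},
\end{equation}
for any fixed $\eps>0$.

For shorter sums, Burgess~\cite{Bur1,Bur2} proved that for each fixed integer $r\ge2$ one has
\begin{equation}
\label{eq:Burg}
\sum_{M<n\le M+N}\chi(n)=O\left(N^{1-1/r}q^{(r+1)/4r^2}(\log q)^{\gamma}\right)
\end{equation}
with $\gamma=1$. Later work has lowered $\gamma$, usually under the condition $N\le q^{1/2+1/4r}$. The approach of Friedlander and Iwaniec~\cite{FrIw} gives $\gamma=1/r$ and $\gamma=1/2r$, see~\cite[Chapter~12]{IwKo}. Kerr, Shparlinski and Yau~\cite{KSY} reached $\gamma=1/4r$, and de la Bret\`eche, Munsch and Tenenbaum~\cite{BMT} reached $\gamma=(\delta+\eps)/r$ with $\delta=0.0832\ldots$. Very recently, Kerr, Punch and Trudgian~\cite{KPT} have obtained $\gamma=0$, in a result stated for $M=0$.

When $M=0$, the sums~\eqref{eq:sum} are governed by $L(s,\chi)$ and stronger tools are available. These include the Weyl bound of Petrow and Young~\cite{PeYo} and the zero-free half-plane of~\cite{OAI}, whose effect on character sums is noted in~\cite[Section~4]{KPT}. They are not known to improve~\eqref{eq:Burg} uniformly in $M$, and we do not use them.

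Here we obtain two improvements on~\eqref{eq:Burg} with $\gamma=0$. Both hold for every prime $q$, every nontrivial $\chi$ and every $M$.

The first is a saving of a power of $q$ over both~\eqref{eq:Kerr} and~\eqref{eq:Burg} in the range $q^{7/12+\eps}\le N\le q^{3/4-\eps}$. We expand~\eqref{eq:sum} into additive characters and apply the Burgess method to the dual sum, which has length about $q/N$. The dual sum carries a linear phase, so it is a partial Gaussian sum. For these, Burgess~\cite{Bur3} proved
\begin{equation}
\label{eq:PGS}
\sum_{M<n\le M+N}\chi(n)\exp(2\pi i an/q)
=O\left(N^{1-1/r}q^{1/(4r-4)}(\log q)^2\right)
\end{equation}
for $0<a,N<q$; see also~\cite{FrIw}, and~\cite{HBP} for real phases. Inserting bounds for such sums into the Fourier expansion is an established way to study the constant in the P\'olya--Vinogradov inequality~\cite{BoKe,Hil,Kerr}, and it is how~\eqref{eq:Kerr} is proved. Up to logarithms, our power saving needs only this device and a bound of the strength of~\eqref{eq:PGS}. It does not seem to have been observed that the outcome is stronger than~\eqref{eq:Burg} itself.

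The second improvement applies to every $r\ge 2$ and to short as well as long sums. It shows that one may take $\gamma=-1/2r$ for most lengths $N$. In the Burgess method, one large sum of length $N$ forces about $N^2/V$ large sums of an auxiliary length $V$, where $V$ does not depend on $N$. Lengths of different orders of magnitude therefore draw on essentially different parts of the same $2r$-th moment, and only a few of them can take up a sizeable share of it. We make this precise with a decreasing rearrangement and Hardy's inequality. As in~\cite{KPT}, we work with the level sets of the usual multiplicity function rather than with its second moment, see Section~\ref{sec:cong}. The same argument removes the logarithms from~\eqref{eq:PGS}.

\section{Main results}

We write $A\ll B$ or $A=O(B)$ if $|A|\le cB$ for a constant $c$. From now on all such constants are absolute; in particular they do not depend on $r$. We put $\e(t)=\exp(2\pi i t)$.

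\begin{theorem}
\label{thm:power}
Let $\chi$ be a nontrivial multiplicative character modulo a prime $q$. For any integers $r\ge 2$, $M$ and $N\ge 1$ we have
$$
\sum_{M<n\le M+N}\chi(n)\ll rN^{1/r}q^{1/2-1/r+1/(4r-4)}.
$$
\end{theorem}

For $N\ge q^{1/2}$ the best of the bounds~\eqref{eq:Burg} is the one with $r=2$. The following consequence thus gives the power saving described above.

\begin{cor}
\label{cor:power}
Under the conditions of Theorem~\ref{thm:power} we have
\begin{equation}
\label{eq:r5}
\sum_{M<n\le M+N}\chi(n)\ll N^{1/5}q^{29/80}
=N^{1/2}q^{3/16}\left(\frac{q^{7/12}}{N}\right)^{3/10}.
\end{equation}
If $0<\kappa\le 1/4$ and $N\le q^{3/4-\kappa}$, then also
\begin{equation}
\label{eq:kappa}
\sum_{M<n\le M+N}\chi(n)\ll \kappa^{-1}q^{1/2-\kappa^2/2}.
\end{equation}
\end{cor}

For example, for sums of length $q^{5/8}$ the bounds~\eqref{eq:Kerr} and~\eqref{eq:Burg} give at best $O(q^{1/2})$, while~\eqref{eq:r5} gives $O(q^{1/2-1/80})$.

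To state the second result, for real $N>0$ we define
\begin{align*}
S_0(N)&=\max_{M\in\Z}\,\max_{0\le K\le N}
\left|\sum_{M<n\le M+K}\chi(n)\right|,\\
S_1(N)&=\sup_{\alpha\in\R}\,\max_{M\in\Z}\,\max_{0\le K\le N}
\left|\sum_{M<n\le M+K}\chi(n)\e(\alpha n)\right|,
\end{align*}
where $K$ runs over integers. We also set
$$
B_0=q^{(r+1)/4r^2}\qquad\text{and}\qquad B_1=q^{1/(4r-4)}.
$$

\begin{theorem}
\label{thm:mean}
Let $\chi$ be a nontrivial multiplicative character modulo a prime $q$. For any integer $r\ge 2$ and $d\in\{0,1\}$ we have
$$
\left(\int_1^q\left(\frac{S_d(N)}{N^{1-1/r}}\right)^{2r}
\frac{dN}{N}\right)^{1/2r}\ll B_d.
$$
\end{theorem}

A log-free bound for each separate $N$ gives only $B_d(\log q)^{1/2r}$ here. Theorem~\ref{thm:mean} contains such a bound and improves it for most $N$.

\begin{cor}
\label{cor:mean}
Under the conditions of Theorem~\ref{thm:mean} we have
\begin{equation}
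\label{eq:pointwise}
S_d(N)\ll N^{1-1/r}B_d,\qquad 0<N\le q.
\end{equation}
Moreover, for any $\eta>0$ there is a set ${\mathcal E}\subseteq[0,1]$ of Lebesgue measure at most $\eta$, depending only on $q$, $\chi$, $r$ and $\eta$, with the following property. If $N=q^{\vartheta}$ with $\vartheta\in[0,1]\setminus{\mathcal E}$, then for every integer $M$
\begin{equation}
\label{eq:most}
\sum_{M<n\le M+N}\chi(n)\ll N^{1-1/r}q^{(r+1)/4r^2}(\eta\log q)^{-1/2r}.
\end{equation}
\end{cor}

The case $d=0$ of~\eqref{eq:pointwise} is essentially the result of~\cite{KPT}. The case $d=1$ is the log-free form of~\eqref{eq:PGS}, and we use it to prove Theorem~\ref{thm:power}.

One would like a saving over the log-free Burgess bound for every $N$, and we do not obtain this. For an individual length $N\le q^{7/12}$ our results give no more than~\eqref{eq:pointwise}. They also leave the threshold $q^{1/4+o(1)}$ for cancellation unchanged.

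\section{Preliminary results}

For a positive integer $V$ and a residue $\lambda$ modulo $q$ we put
$$
P_\lambda(\beta)=\sum_{v=1}^{V}\chi(\lambda+v)\e(\beta v)
$$
and
\begin{equation}
\label{eq:g}
g_0(\lambda)=\frac1V|P_\lambda(0)|,\qquad
g_1(\lambda)=\frac1V\sup_{\beta\in\R}|P_\lambda(\beta)|.
\end{equation}
The following moment bounds are of a standard type, compare~\cite{Bur3,HBP}. We include a proof in order to control the dependence on $r$.

\begin{lemma}
\label{lem:moment}
Let $r\ge 2$, $d\in\{0,1\}$ and $rq^{1/(2r-2d)}\le V\le q$. Then
$$
\left(\sum_{\lambda=1}^q g_d(\lambda)^{2r}\right)^{1/2r}\ll q^{1/4r}.
$$
\end{lemma}

\begin{proof}
For ${\mathbf v}=(v_1,\dots,v_{2r})\in\{1,\dots,V\}^{2r}$ let
$$
T({\mathbf v})=\sum_{\lambda=1}^q\,\prod_{i=1}^r
\chi(\lambda+v_i)\overline\chi(\lambda+v_{r+i}).
$$
Let $k$ be the order of $\chi$. The Weil bound, see~\cite[Theorem~11.23]{IwKo}, states that if a monic polynomial $F$ over ${\mathbb F}_q$ has $m$ distinct roots and is not a $k$-th power, then $|\sum_{\lambda=1}^q\chi(F(\lambda))|\le (m-1)q^{1/2}$. If some value occurs exactly once in ${\mathbf v}$, this applies to
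$$
F(X)=\prod_{i=1}^r(X+v_i)(X+v_{r+i})^{k-1}
$$
and gives $|T({\mathbf v})|\le 2rq^{1/2}$. Every other ${\mathbf v}$ has at most $r$ distinct entries. As $V\ge r$, there are at most $\binom{V}{r}r^{2r}\le(3rV)^r$ such vectors, and for them we use $|T({\mathbf v})|\le q$. Therefore
\begin{equation}
\label{eq:m0}
\sum_{\lambda=1}^q|P_\lambda(0)|^{2r}\le(3rV)^rq+2rV^{2r}q^{1/2}.
\end{equation}

The trigonometric polynomial $P_\lambda(\beta)^r$ has at most $rV$ frequencies. By the Cauchy inequality and the Parseval identity,
$$
\sup_{\beta\in\R}|P_\lambda(\beta)|^{2r}\le rV\int_0^1|P_\lambda(\beta)|^{2r}d\beta.
$$
After expanding the power, the integral keeps only the vectors ${\mathbf v}$ with $v_1+\dots+v_r=v_{r+1}+\dots+v_{2r}$. There are at most $V^{2r-1}$ of these, so
\begin{equation}
\label{eq:m1}
\sum_{\lambda=1}^q\sup_{\beta\in\R}|P_\lambda(\beta)|^{2r}
\le rV\left((3rV)^rq+2rV^{2r-1}q^{1/2}\right).
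\end{equation}
Since $V^{r-d}\ge r^{r-d}q^{1/2}$, the bounds~\eqref{eq:m0} and~\eqref{eq:m1} yield
$$
\sum_{\lambda=1}^q g_d(\lambda)^{2r}
\le r^d\left((3r)^rV^{d-r}q+2rq^{1/2}\right)\le 2r^23^rq^{1/2}.
$$
It remains to take $2r$-th roots.
\end{proof}

For long sums we use the second moment instead.

\begin{lemma}
\label{lem:second}
For any real $\alpha$ and any integer $L$ with $1\le L\le q$ we have
$$
\sum_{\lambda=1}^q\left|\sum_{h=1}^L\chi(\lambda+h)\e(\alpha h)\right|^2\le qL.
$$
\end{lemma}

\begin{proof}
The sum $\sum_{\lambda=1}^q\chi(\lambda+h_1)\overline\chi(\lambda+h_2)$ equals $q-1$ if $h_1\equiv h_2\pmod q$ and $-1$ otherwise. Hence the left hand side equals $qL-|\sum_{h=1}^L\e(\alpha h)|^2$.
\end{proof}

We also need a form of Hardy's inequality, see~\cite[Chapter~IX]{HLP}.

\begin{lemma}
\label{lem:hardy}
Given $w_1,\dots,w_q\ge 0$, let
\begin{equation}
\label{eq:G}
G(X)=X^{-1/2}\sum_{1\le j\le X}j^{-1/2}w_j,\qquad 0<X\le q.
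\end{equation}
Then for $r\ge 2$ we have
$$
\left(\int_0^qG(X)^{2r}dX\right)^{1/2r}\le 4\left(\sum_{j=1}^qw_j^{2r}\right)^{1/2r}.
$$
\end{lemma}

\begin{proof}
Put $w(t)=w_{\lceil t\rceil}$ for $0<t\le q$. Then
$$
G(X)\le X^{-1/2}\int_0^Xt^{-1/2}w(t)\,dt=\int_0^1s^{-1/2}w(sX)\,ds.
$$
For $0<s\le 1$ we have
$$
\int_0^qw(sX)^{2r}dX\le s^{-1}\sum_{j=1}^q w_j^{2r}.
$$
The result follows from the Minkowski integral inequality, since
$$
\int_0^1s^{-1/2-1/2r}ds=\frac{2r}{r-1}\le 4.
$$
\end{proof}

\section{Congruences with many solutions}
\label{sec:cong}

In this section $N$ is a real number and $U$ is an integer with
\begin{equation}
\label{eq:NU}
1\le U\le N,\qquad 2NU\le q.
\end{equation}
Let $\cI$ be a set of at most $N$ consecutive integers. For a residue $\lambda$ modulo $q$, we denote by $I(\lambda)$ the number of pairs $(n,u)$ with
\begin{equation}
\label{eq:cong}
n\equiv\lambda u\pmod q,\qquad n\in\cI,\quad 1\le u\le U.
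\end{equation}
For initial intervals, the next estimate appears in the proof of~\cite[Lemma~2.2]{KPT}, where it is derived from~\cite[Lemma~6.2]{BBKMST}. Passing to differences of solutions extends it to all intervals.

\begin{lemma}
\label{lem:level}
Assume~\eqref{eq:NU}. For any integer $k\ge 1$, there are at most $12NU/k^2$ residues $\lambda$ with $I(\lambda)\ge k$.
\end{lemma}

\begin{proof}
We have
\begin{equation}
\label{eq:mass}
\sum_{\lambda=1}^qI(\lambda)\le NU,
\end{equation}
which settles the case $k=1$. Now suppose that $I(\lambda)\ge k\ge 2$. The difference $(a,b)$ of any two solutions to~\eqref{eq:cong} satisfies
$$
a\equiv\lambda b\pmod q,\qquad |a|<N,\quad |b|<U.
$$
For two such differences $(a_1,b_1)$ and $(a_2,b_2)$, the integer $a_1b_2-a_2b_1$ is divisible by $q$ and is less than $2NU\le q$ in absolute value, so it vanishes. Thus all solutions lie on one line.

Let $(a_0,b_0)$ be a primitive integer vector along this line, with $b_0\ge 0$. The two extreme solutions differ by $t(a_0,b_0)$ for an integer $t$ with $k-1\le t<N$. In particular $q\nmid t$, and so
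\begin{equation}
\label{eq:a0b0}
a_0\equiv\lambda b_0\pmod q.
\end{equation}
This excludes $(a_0,b_0)=(\pm1,0)$. Hence
$$
|a_0|\le\frac{N}{k-1},\qquad 1\le b_0\le\frac{U}{k-1},
$$
which also shows that $k-1\le U\le N$. The number of such pairs $(a_0,b_0)$ is therefore at most $3NU/(k-1)^2\le 12NU/k^2$. By~\eqref{eq:a0b0}, each pair determines $\lambda$.
\end{proof}

The point of the next lemma is that its right hand side involves only the $\lfloor NU\rfloor$ largest values of $g$. An application of the H\"older inequality over all residues would lose this information.

\begin{lemma}
\label{lem:rearr}
Assume~\eqref{eq:NU}. Let $g$ be a nonnegative function on the residues modulo $q$, and let $w_1\ge\dots\ge w_q$ be its values in decreasing order. Then
$$
\sum_{\lambda=1}^qI(\lambda)g(\lambda)\le(12NU)^{1/2}\sum_{1\le j\le NU}j^{-1/2}w_j.
$$
\end{lemma}

\begin{proof}
Let $I_1\ge\dots\ge I_q$ be the values of $I(\lambda)$ in decreasing order. By~\eqref{eq:mass} we have $I_j=0$ for $j>NU$. If $I_j\ge1$, then Lemma~\ref{lem:level} with $k=I_j$ gives $j\le 12NU/I_j^2$. Thus $I_j\le(12NU/j)^{1/2}$ for all $j$. We conclude by the rearrangement inequality
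$$
\sum_{\lambda=1}^q I(\lambda)g(\lambda)\le\sum_{j=1}^qI_jw_j.
$$
\end{proof}

\section{Proofs of Theorem~\ref{thm:mean} and Corollary~\ref{cor:mean}}

We fix $r\ge 2$ and $d\in\{0,1\}$. For a function $E$ on $(0,q]$ we write
$$
\|E\|=\left(\int_0^q|E(N)|^{2r}N^{2-2r}\,\frac{dN}{N}\right)^{1/2r}.
$$
Since $S_d(N)=0$ for $N<1$, Theorem~\ref{thm:mean} asserts that $\|S_d\|\ll B_d$. We choose
$$
V=\left\lceil rq^{1/(2r-2d)}\right\rceil,
$$
which does not depend on $N$. Then $V\le 2rq^{1/(2r-2d)}$, and so
\begin{equation}
\label{eq:V}
V\le 2rq^{1/2},\qquad V^r\ge q^{1/2},\qquad
\left(q^{1/2}V\right)^{1/2r}\ll B_d.
\end{equation}
If $V>q$, then $q<4r^2$ and the trivial bound $S_d(N)\le N$ already gives $\|S_d\|\le q^{1/r}\ll1$. We may therefore assume that $V\le q$.

Let $w_1\ge\dots\ge w_q$ be the values of the function $g_d$ from~\eqref{eq:g}, and let $G$ be given by~\eqref{eq:G}. We define
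\begin{align*}
E_1(N)&=N &&\text{if } N<16V,\\
E_2(N)&=NG(N^2/V)&&\text{if } N\le(qV)^{1/2},\\
E_3(N)&=q^{1/2}&&\text{if } N>(qV)^{1/2},
\end{align*}
and let each of these functions vanish on the rest of $(0,q]$. We claim that for $0<N\le q$
\begin{equation}
\label{eq:rec}
S_d(N)\le 2S_d(N/16)+O\left(E_1(N)+E_2(N)+E_3(N)\right).
\end{equation}

This is trivial for $N<16V$, so let $16V\le N\le q$. Take integers $M$ and $K$ with $0\le K\le N$, and put
$$
\cI=\{M+1,\dots,M+K\},\qquad f(n)=\chi(n)\e(\alpha n),
$$
where $\alpha=0$ if $d=0$, and $\alpha$ is any real number if $d=1$. For a positive integer $h$ we have
$$
\sum_{n\in\cI}f(n)-\sum_{n\in\cI}f(n+h)
=\sum_{M<n\le M+h}f(n)-\sum_{M+K<n\le M+K+h}f(n).
$$
Hence for $1\le h\le N/16$
\begin{equation}
\label{eq:shift}
\left|\sum_{n\in\cI}f(n)-\sum_{n\in\cI}f(n+h)\right|\le 2S_d(N/16).
\end{equation}

Suppose first that $N\le(qV)^{1/2}$. Let $U=\lfloor N/(16V)\rfloor$, so that
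\begin{equation}
\label{eq:U}
1\le U\le N,\qquad \frac{N}{U}\le 32V,\qquad NU\le\frac{N^2}{16V}\le\frac{q}{16}.
\end{equation}
In particular~\eqref{eq:NU} holds. Following~\cite{FrIw}, we average~\eqref{eq:shift} over the shifts $h=uv$ with $1\le u\le U$ and $1\le v\le V$. If $n\equiv\lambda u\pmod q$, then
$$
\left|\sum_{v=1}^Vf(n+uv)\right|=|P_\lambda(\alpha u)|\le Vg_d(\lambda).
$$
With $I(\lambda)$ as in Section~\ref{sec:cong}, we thus obtain
$$
\left|\sum_{n\in\cI}f(n)\right|\le 2S_d(N/16)+\frac1U\sum_{\lambda=1}^qI(\lambda)g_d(\lambda).
$$
By Lemma~\ref{lem:rearr} and~\eqref{eq:U},
$$
\frac1U\sum_{\lambda=1}^qI(\lambda)g_d(\lambda)
\ll V^{1/2}\sum_{1\le j\le N^2/V}j^{-1/2}w_j=E_2(N).
$$

Suppose next that $N>(qV)^{1/2}$. We average~\eqref{eq:shift} over $1\le h\le L$, where $L=\lfloor N/16\rfloor\ge N/32$. The elements of $\cI$ are distinct modulo $q$, so the Cauchy inequality and Lemma~\ref{lem:second} give
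$$
\frac1L\sum_{n\in\cI}\left|\sum_{h=1}^Lf(n+h)\right|\le\frac{(NqL)^{1/2}}{L}\ll E_3(N).
$$
Taking the supremum over $M$, $K$ and $\alpha$ in both cases proves~\eqref{eq:rec}.

We now take norms in~\eqref{eq:rec}. By a change of variable, the function $N\mapsto 2S_d(N/16)$ has norm at most
$$
2\cdot16^{-1+1/r}\|S_d\|\le\frac12\|S_d\|.
$$
Since $\|S_d\|$ is finite, the Minkowski inequality yields
\begin{equation}
\label{eq:norms}
\|S_d\|\ll\|E_1\|+\|E_2\|+\|E_3\|.
\end{equation}
From~\eqref{eq:V} we see that
$$
\|E_1\|^{2r}\le\int_0^{16V}N\,dN=128V^2\le 256\,rq^{1/2}V
$$
and
$$
\|E_3\|^{2r}\le q^r\int_{(qV)^{1/2}}^\infty N^{1-2r}dN\le qV^{1-r}\le q^{1/2}V.
$$
For the remaining term, the substitution $X=N^2/V$ gives
$$
\|E_2\|^{2r}=\int_0^{(qV)^{1/2}}G(N^2/V)^{2r}N\,dN=\frac V2\int_0^qG(X)^{2r}dX.
$$
By Lemmas~\ref{lem:hardy} and~\ref{lem:moment} it follows that
$$
\|E_2\|\ll V^{1/2r}\left(\sum_{\lambda=1}^qg_d(\lambda)^{2r}\right)^{1/2r}
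\ll\left(q^{1/2}V\right)^{1/2r}.
$$
Inserting these three bounds in~\eqref{eq:norms} and using~\eqref{eq:V}, we obtain $\|S_d\|\ll B_d$. This proves Theorem~\ref{thm:mean}.

We turn to Corollary~\ref{cor:mean}. The function $S_d$ is nondecreasing. For $N\le q/2$, restricting the integral to $[N,2N]$ therefore gives
$$
S_d(N)^{2r}(2N)^{2-2r}\log 2\le\|S_d\|^{2r},
$$
which implies~\eqref{eq:pointwise}. For $q/2<N\le q$ we use $S_d(N)\le 3S_d(q/2)$, which holds as $q\ge3$.

Finally, with $N=q^\vartheta$, the case $d=0$ of Theorem~\ref{thm:mean} reads
$$
\int_0^1\left(\frac{S_0(q^\vartheta)}{Cq^{\vartheta(1-1/r)}B_0}\right)^{2r}d\vartheta\le\frac1{\log q}
$$
for some absolute constant $C$. The set ${\mathcal E}$ on which the integrand exceeds $(\eta\log q)^{-1}$ has measure at most $\eta$, and~\eqref{eq:most} holds outside it.

\section{Proofs of Theorem~\ref{thm:power} and Corollary~\ref{cor:power}}

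For every integer $n$ we have
$$
\tau(\overline\chi)\chi(n)=\sum_{0<|h|<q/2}\overline\chi(h)\e(hn/q),
$$
where the Gauss sum $\tau(\overline\chi)$ has absolute value $q^{1/2}$. We sum this over $M<n\le M+N$ and separate positive and negative $h$. This gives
\begin{equation}
\label{eq:dual}
\left|\sum_{M<n\le M+N}\chi(n)\right|\le 2q^{-1/2}\sup_{\alpha\in\R}|W(\alpha)|,
\end{equation}
where
$$
W(\alpha)=\sum_{0<h<q/2}\overline\chi(h)\e(\alpha h)D(h),\qquad
D(t)=\frac{\sin(\pi Nt/q)}{\sin(\pi t/q)}.
$$
Note that $S_1$ does not change when $\chi$ is replaced by $\overline\chi$.

Put $H=q/(2N)$. In the identity
$$
D(t)=\sum_{n=1}^N\cos\left(\frac{\pi(2n-N-1)t}{q}\right),
$$
every term is positive and nonincreasing for $0<t\le H$. By partial summation, the terms with $h\le H$ contribute at most
$$
NS_1(H)\le\frac qH S_1(H)
$$
to $|W(\alpha)|$.

We split the remaining $h<q/2$ into the ranges $Y/2<h\le Y$ with $Y=2^jH$ and $j\ge1$. Only values $Y<q$ occur. We have
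$$
\e(\alpha h)D(h)=\frac{\e(\alpha_+h)-\e(\alpha_-h)}{2i\sin(\pi h/q)},
\qquad \alpha_\pm=\alpha\pm\frac{N}{2q}.
$$
Each range contains at most $Y$ integers, and on it the weight $1/\sin(\pi h/q)$ is positive, decreasing and at most $q/(2h)\le q/Y$. By partial summation, such a range contributes at most $qS_1(Y)/Y$.

Adding these contributions and applying~\eqref{eq:pointwise} with $d=1$, we find
\begin{align*}
|W(\alpha)|&\le q\sum_{\substack{j\ge0\\ 2^jH\le q}}\frac{S_1(2^jH)}{2^jH}
\ll qB_1H^{-1/r}\sum_{j\ge0}2^{-j/r}\\
&\ll rN^{1/r}q^{1-1/r+1/(4r-4)}.
\end{align*}
Together with~\eqref{eq:dual}, this proves Theorem~\ref{thm:power}.

The bound~\eqref{eq:r5} is the case $r=5$. For~\eqref{eq:kappa} we take $r=\lceil 1/(2\kappa)\rceil+1$. Then $1/(4r-4)\le\kappa/2$, and $r\le1/\kappa$ since $\kappa\le 1/4$. For $N\le q^{3/4-\kappa}$, Theorem~\ref{thm:power} gives the bound $O(rq^{1/2-\sigma})$ with
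$$
\sigma=\frac{1/4+\kappa}{r}-\frac{1}{4r-4}
=\frac1r\left(\kappa-\frac1{4r-4}\right)\ge\frac{\kappa^2}{2}.
$$
This completes the proof of Corollary~\ref{cor:power}.

\end{document}
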